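\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\title{RIGOROUS BOUNDS ON THE ORDERING OF THE HEISENBERG ANTIFERROMAGNET ON A STACKED TRIANGULAR LATTICE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

We prove that the classical Heisenberg antiferromagnet on a stacked triangular lattice breaks rotation symmetry for all $\beta\ge 9/2$. The mean vector chirality then obeys $m_\kappa^2\ge 3/4-3.83/\beta+2.08/\beta^2>0$ in every periodic Gibbs state. The proof rests on an infrared bound for the chirality which holds at all temperatures and implies $\gamma_\kappa/\nu\le2$ at a continuous transition. Order persists for arbitrarily weak coupling between the layers. These results are theorems about the nearest-neighbor model used in simulations. They do not decide the order of its transition.

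\section{INTRODUCTION}

For collinear magnets, numerical studies of the critical point are backed by a theorem. The infrared bound of Fr\"ohlich, Simon and Spencer \cite{FSS} proves that the O(N) ferromagnet orders in three dimensions. It also gives an explicit bound on the transition temperature and forces $\eta\ge0$.

Much less is established for magnets with a canted ground state, whose standard example is the Heisenberg antiferromagnet on a stacked triangular lattice. Bhattacharya, Billoire, Lacaze and Jolic{\oe}ur \cite{BBLJ} simulated this model and found $\beta_c=1.0443\pm.0002$, $\gamma/\nu=2.011\pm.014$ and $\nu=.585\pm.009$, in conflict with the O(4) behaviour predicted near two dimensions \cite{ADJ}.

Later field-theoretic work has concentrated on the number $N_c$ of spin components below which the chiral fixed point disappears in $D=3$. The six-loop $\epsilon$ expansion gives $N_c=5.96(19)$ \cite{KKS}, and functional methods give $6.0(7)$ \cite{SDW} and $6.06$ \cite{SC}. The conformal bootstrap gives $N_c>3.78$ under assumptions on the spectrum \cite{RRSR}. All of this points to a first-order transition for $N=3$. Fixed-dimension series do yield a stable fixed point \cite{PRV}, which may be an artifact of the resummation \cite{Ribeca}. Simulations are divided. Ref.~\cite{ND} reports a first-order transition, and Ref.~\cite{NUK} a continuous one at $T_c=0.957270(4)$.

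None of these studies gives a theorem about the lattice model, and we know of no published proof that it orders at all. The argument of Ref.~\cite{FSS} needs reflections through bonds. Inside a triangular layer, a mirror which cuts bonds also contains sites, so the antiferromagnetic sign cannot be removed by flipping the spins on one side. Reflections in the lattice lines are available \cite{FILS,Biskup}, but they do not by themselves give an infrared bound. Recent work on frustrated magnets uses reflection positivity to exclude certain kinds of order \cite{ZP}. Here we use it to establish order.

Our starting point is to work with the vector chirality \cite{KM} in place of the spin. The chirality of a bond is proportional to the spin current through it, so that its differences within a triangle can be generated by rotating whole sublattices.

The Hamiltonian is
\begin{equation}
H=J\sum_{\rm in\ plane}S_i\cdot S_j+J_z\sum_{\rm between\ planes}S_i\cdot S_j ,
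\qquad J,J_z>0,
\end{equation}
where the sums run over nearest neighbors and the $S_i$ are unit vectors in $\mathbb R^3$. The model of Refs.~\cite{BBLJ,ND,NUK} has $J=J_z=1$. We reverse the spins in every other layer and put $b=\beta J$, $b_z=\beta J_z$. Up to a constant,
\begin{equation}
\beta H=\frac b4\sum_{\Delta,z}\Big|\sum_{x\in\Delta}S_x(z)\Big|^2
+\frac{b_z}2\sum_{x,z}|S_x(z)-S_x(z+1)|^2 .
\label{ham}
\end{equation}
Here $x$ runs over the sites and $\Delta$ over the elementary triangles of the plane, and $z$ labels the layers. There are two triangles per site.

\section{The calculation}

Let $e_1,e_2,e_3$ be the unit lattice vectors of the plane with $e_1+e_2+e_3=0$. We orient each in-plane bond $e=(x,y)$ so that $y=x+e_j$ for some $j$. Every triangle then has one vertex on each of the sublattices $A,B,C$, and its bonds run $A\to B\to C\to A$. The chiralities of a bond and of a triangle are
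\begin{equation}
\kappa_e=S_x\times S_y,\qquad K_\Delta=\sum_{e\in\Delta}\kappa_e .
\end{equation}
They are unaffected by the reversal of alternate layers. Let $\bar\kappa_R$ be the average of $\kappa_e$ over the $3R^3$ in-plane bonds leaving the sites of a box of side $R$. In a periodic infinite-volume Gibbs state the order parameter is
\begin{equation}
m_\kappa^2=\lim_{R\to\infty}\av{|\bar\kappa_R|^2}.
\end{equation}
It equals $3/4$ in a ground state.

We call a Gibbs state \emph{homogeneous} if it is invariant under lattice translations and under spatial rotations by 120 degrees. Limits of the usual $L\times L\times L_z$ periodic systems are homogeneous. Any periodic state becomes homogeneous when averaged over these symmetries, and $m_\kappa$ does not change. In a homogeneous state we define the bond energy
\begin{equation}
u=-\av{S_x\cdot S_y}\le\tfrac12 ,
\end{equation}
and the $3\times3$ structure factor $G$, a positive matrix-valued measure:
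\begin{equation}
\av{\kappa_j(r)\cdot\kappa_l(r')}=\int e^{ip\cdot(r-r')}G_{jl}(dp).
\end{equation}
Here $\kappa_j(r)$ sits on the bond from $r$ to $r+e_j$, and $p=(q_1,q_2,k)\in[-\pi,\pi]^3$ is dual to the basis $e_1,-e_3,\hat z$. We write
\begin{equation}
s=\tfrac13|1+e^{iq_1}+e^{iq_2}|,\qquad \hat k^2=2-2\cos k .
\end{equation}
Finally, $P(q)$ is the $3\times3$ Fourier symbol of the quadratic form $\frac13\sum_\Delta|K_\Delta|^2$ in the bond variables. Its eigenvalues are $0$ and $1\pm s$. Indeed $3P=\mathcal I^*\mathcal I$, with $\mathcal I$ the triangle-bond incidence matrix, and $\mathcal I\mathcal I^*-3$ is the adjacency matrix of the honeycomb lattice, with eigenvalues $\pm3s$.

\begin{theorem}
In every homogeneous Gibbs state, at every $\beta>0$, one has $u>0$ and
\begin{equation}
G(dp)\le\Big[\frac{2-P(q)}a+\frac{\hat k^2P(q)}c\Big]^{-1}\frac{d^3p}{(2\pi)^3}
\qquad\mbox{on } p\ne0,
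\label{IR}
\end{equation}
where
\begin{equation}
a=\frac{4u}b,\qquad c=\frac{24(1+u)}{b_z}+\frac{12}{b_z^2}.
\label{ac}
\end{equation}
All entries of $G(\{0\})$ are equal to $m_\kappa^2$.
\end{theorem}

\begin{theorem}
For $J=J_z=1$ and $\beta\ge9/2$, every periodic Gibbs state satisfies
\begin{equation}
m_\kappa^2\ge\frac34-\frac{3.83}\beta+\frac{2.08}{\beta^2}>0 .
\label{main}
\end{equation}
For arbitrary positive couplings, with an absolute constant $C_0$,
\begin{equation}
m_\kappa^2\ge\frac34-C_0\,\frac{\ln(2+J/J_z)}{\beta J}.
\label{general}
\end{equation}
\end{theorem}

The strategy is to perturb the model by sources coupled to differences of the chirality. We first reduce arbitrary sources to sources which are uniform in the plane, and then remove the uniform ones by unitary transformations. This gives Theorem 1. A sum rule and an estimate of $u$ then give Theorem 2.

We use without proof the standard properties of the pressure $\lim\ln Z/{\rm volume}$ for bounded finite-range interactions \cite{Simon}. It exists and is independent of boundary conditions. Finite-size corrections to $\ln Z$ are at most of surface order. Translation-invariant Gibbs states define tangents to it.

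\paragraph{Reduction to uniform sources.}
The first step is a chessboard estimate of the type introduced in Ref.~\cite{FILS}. The usual proof needs a torus adapted to all the reflections at once, which is a difficulty on the triangular lattice \cite{Biskup}. We avoid it by working with the pressure and changing the torus at each step.

Let each site of the plane carry a variable $\sigma_x$ in a compact probability space. Assign to each triangle, periodically, a bounded function $w_\Delta(\sigma_A,\sigma_B,\sigma_C)$ of its three vertex variables. Let $p[w]$ be the pressure per triangle for the weight $\exp\sum_\Delta w_\Delta$. For a single function $v$, let $p(v)$ be the pressure when all triangles carry $v$.

\begin{lemma}
$p[w]$ is at most the average of $p(w_\Delta)$ over the triangles of a period.
\end{lemma}

\emph{Proof.} Cut the plane into strips along the horizontal lattice lines. Impose along them a period $L$ which is a multiple of 3 and of the period of $w$. The weight of strip $j$ is the kernel of a Hilbert-Schmidt operator $T_j$. The partition function of $L$ strips with free ends is at most $\prod_j\|T_j\|$, and
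\[
\|T_j\|^{2L}\le\tr\,(T_jT_j^*)^L .
\]
Reflection in a lattice line maps each sublattice to itself. The trace is therefore the partition function, on a rectangular torus, of the assignment $w^{(j)}$ obtained by reflecting strip $j$ repeatedly in its boundary lines. Letting $L\to\infty$ gives
\begin{equation}
p[w]\le\mbox{average over $j$ of } p[w^{(j)}].
\label{slice}
\end{equation}
The same holds for the other two lattice directions.

The assignment $w^{(j)}$ is \emph{striped}: a triangle whose center has abscissa $i/2$ carries $v_i$, where $(v_i)$ is the periodic sequence of functions met along strip $j$. Let $\mathcal C_n$ be the set of assignments, striped relative to any of the three directions, whose sequence is $(v_i)$ with each term repeated $2^n$ times, up to shift and reversal.

Apply Eq.~\eqref{slice} to a member of $\mathcal C_n$, cutting now along a different lattice direction. The centers of successive triangles in an oblique strip have abscissas $\dots,\frac12,\frac12,1,1,\frac32,\frac32,\dots$, so each term of the sequence is met twice in a row. All the reflected assignments thus belong to $\mathcal C_{n+1}$, and
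\[
p[w^{(j)}]\le\sup_{\mathcal C_0}p\le\sup_{\mathcal C_1}p\le\cdots .
\]
A member of $\mathcal C_n$ is constant on bands of width $2^{n-1}$. Its pressure is the average of $p(v_i)$ up to a boundary error $O(2^{-n})$. We let $n\to\infty$ and insert the result in Eq.~\eqref{slice}. \hfill$\square$

\paragraph{Uniform sources.}
Write the components of the chirality as $\kappa^\alpha_e=S_x\cdot\Omega_\alpha S_y$. The antisymmetric matrices $\Omega_\alpha$ satisfy
\begin{equation}
\tr\Omega_\alpha^T\Omega_\alpha=2,\qquad \sum_{\alpha=1}^3\Omega_\alpha^T\Omega_\alpha=2\cdot{\bf 1}.
\label{Omega}
\end{equation}
Fix $\alpha$ and put $\Omega=\Omega_\alpha$. A \emph{source} consists of real numbers $h_\Delta(z)$ and $g_{\Delta e}(z)$, $e\in\Delta$, with $\sum_{e\in\Delta}g_{\Delta e}(z)=0$. To it we associate
\begin{align}
X&=\sum_{\Delta,z}\Big\{\sum_{e\in\Delta}g_{\Delta e}(z)\,\kappa^\alpha_e(z)
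+h_\Delta(z)\big[K^\alpha_\Delta(z)-K^\alpha_\Delta(z+1)\big]\Big\},\\
Y&=\sum_{\Delta,z}\Big\{-\frac1b\sum_{e=(x,y)\in\Delta}g_{\Delta e}(z)^2\;\Omega S_x(z)\cdot\Omega S_y(z)\nonumber\\
&\qquad\qquad+h_\Delta(z)^2\Big[\frac6{b_z^2}+\frac3{2b_z}\big(D_\Delta(z)+D_\Delta(z+1)\big)\Big]\Big\},
\end{align}
where $D_\Delta=\sum_{(x,y)\in\Delta}|\Omega(S_x-S_y)|^2$. The term $Y$ will compensate the second-order effect of $X$.

We call the source \emph{uniform} if $h$ depends only on $z$, and $g$ only on $z$ and on the type $AB$, $BC$ or $CA$ of the bond.

\begin{lemma}
On an $L\times L\times L_z$ torus with $L$ a multiple of 3, for a uniform source and $|\eps|\le1$,
\[
\av{\exp(\eps X-\eps^2Y)}\le\exp\big(C|\eps|^3L^2L_z\big).
\]
The constant $C$ depends only on $b$, $b_z$ and a bound on $|g|$ and $|h|$.
\end{lemma}

\emph{Proof.} Put $n=L^2$ and regard the spins of a layer as a vector $S\in\mathbb R^{3n}$, with $|S|^2=n$. The in-plane energy is $V(S)=b\sum_{(x,y)}S_x\cdot S_y$.

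The terms in $g$ come from a rotation, as in a local Ward identity \cite{AS}. Since $g$ sums to zero around a triangle, there are bounded numbers $f_x(z)$, constant on each sublattice, with $g_e=-\frac b2(f_y-f_x)$. Let $\mathcal R_z$ rotate each spin $S_x$ by $\exp(\eps f_x(z)\Omega)$. Then
\begin{equation}
-V(\mathcal R_zS)=-V(S)+2\sum_{e}\Big[\eps g_e\kappa_e^\alpha+\frac{\eps^2g_e^2}b\,\Omega S_x\cdot\Omega S_y\Big]+O(n|\eps|^3).
\label{rot}
\end{equation}
Each bond lies in two triangles, so the middle term is the part of $\eps X-\eps^2Y$ which contains $g(z)$.

The terms in $h$ come from a dilation. In $L^2(\mathbb R^{3n})$ the functions
\[
\phi_S(\xi)=(2b_z/\pi)^{3n/4}e^{-b_z|\xi-S|^2}
\]
have scalar product $(\phi_S,\phi_{S'})=e^{-b_z|S-S'|^2/2}$, which is the weight coupling two layers. Ref.~\cite{FSS} obtains sources linear in the spins by inserting a translation in this product. We insert the unitary operator
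\[
(U_\Theta\phi)(\xi)=(\det e^\Theta)^{1/2}\phi(e^\Theta\xi),
\]
with $\Theta$ a real symmetric matrix. This is the squeezing operator of quantum optics. A Gaussian integration in an eigenbasis of $\Theta$ gives
\begin{align}
\ln(U_\Theta\phi_S,\phi_{S'})={}&-\frac{b_z}2|S-S'|^2
+\frac{b_z}2\big[S\cdot(\tanh\Theta)S-S'\cdot(\tanh\Theta)S'\big]\nonumber\\
&-b_z\,S\cdot\big(1-(\cosh\Theta)^{-1}\big)S'-\tfrac12\tr\ln\cosh\Theta .
\label{squeeze}
\end{align}
We choose $\Theta_z=(2\eps h(z)/b_z)\,\Gamma$, where
\[
(\Gamma S)_x=\Omega\sum_{j=1}^3(S_{x+e_j}-S_{x-e_j}).
\]
The matrix $\Gamma$ is symmetric, with $\|\Gamma\|\le6$, $\tr\Gamma^2=12n$ and $S\cdot\Gamma S=\sum_\Delta K^\alpha_\Delta$.

The signs in $(\Gamma S)_x$ alternate around the hexagon of neighbors of $x$. The sum can therefore be written, in two ways, as three differences along sides of this hexagon. The Schwarz inequality, averaged over the two ways, gives $|\Gamma S|^2\le\frac32\sum_\Delta D_\Delta$. We expand Eq.~\eqref{squeeze} and use $2\,\Gamma S\cdot\Gamma S'\le|\Gamma S|^2+|\Gamma S'|^2$ to find
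\begin{align}
\ln(U_{\Theta_z}\phi_S,\phi_{S'})\ge{}&-\frac{b_z}2|S-S'|^2+\eps h\sum_\Delta(K^\alpha_\Delta-K'^\alpha_\Delta)\nonumber\\
&-\eps^2h^2\sum_\Delta\Big[\frac6{b_z^2}+\frac3{2b_z}(D_\Delta+D'_\Delta)\Big]-O(n|\eps|^3),
\label{dil}
\end{align}
where primes refer to $S'$. The terms in $h$ are those of $\eps X-\eps^2Y$.

By Eqs.~\eqref{rot} and \eqref{dil}, the perturbed partition function is at most $\exp(C|\eps|^3nL_z)$ times
\[
Z'=\int\prod_z dS(z)\;e^{-V(\mathcal R_zS(z))}\,\big(U_{\Theta_z}\phi_{S(z)},\phi_{S(z+1)}\big).
\]
Take $\mathcal R_zS(z)$ as the new integration variable. This preserves the measure on the spheres, and it acts unitarily on the $\phi_S$ because $\phi_{\mathcal R^{-1}S}(\xi)=\phi_S(\mathcal R\xi)$. Hence
\[
Z'=\tr\prod_z(\rho\,U'_z),\qquad \rho=\int dS\,e^{-V(S)}\,|\phi_S)(\phi_S| ,
\]
with unitary operators $U'_z$. The operator $\rho$ is positive and of trace class. H\"older's inequality for traces gives $Z'\le\tr\rho^{L_z}$, which is the unperturbed partition function. \hfill$\square$

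\paragraph{Proof of Theorem 1.}
Take a source of finite support. Choose $r$, a multiple of 3, such that $X$ and $Y$ depend only on the spins of a box of side $r$. Tile a box $\Lambda$ of side $R$ by translates of the small box. In the $i$-th translate put a copy of the source, multiplied by a sign $\tau_i$. The resulting perturbation is $\sum_i(\eps\tau_iX_i-\eps^2Y_i)$.

Repeat $\Lambda$ periodically in the plane and close the vertical direction with period $R$. This is a two-dimensional model whose site variables are columns of $R$ spins. Its weight has the form required in Lemma 1, once each vertical bond is shared equally among the six adjacent triangles. A constant assignment corresponds to a uniform source. By Lemmas 1 and 2, the perturbation raises the pressure per spin by at most $C|\eps|^3$.

Cutting the bonds between the copies of $\Lambda$, or changing the boundary condition, alters the logarithm of the partition function of $\Lambda$ by $O(R^2)$. For every boundary condition, and hence in every Gibbs state, we thus have
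\[
\Big\langle\exp\sum_i(\eps\tau_iX_i-\eps^2Y_i)\Big\rangle\le\exp\big(C|\eps|^3R^3+C'R^2\big).
\]
The constants do not depend on $R$ or on the signs. Averaging over all choices of signs replaces $e^{\eps\tau_iX_i}$ by $\cosh\eps X_i$. In a homogeneous state, Jensen's inequality then gives
\[
(R/r)^3\big[\av{\ln\cosh\eps X}-\eps^2\av Y\big]\le C|\eps|^3R^3+C'R^2 .
\]
We let $R\to\infty$ and then $\eps\to0$, and obtain $\av{X^2}\le2\av Y$. Summing over $\alpha$ with Eq.~\eqref{Omega} and $\av{|S_x-S_y|^2}=2(1+u)$ yields
\begin{equation}
\sum_\alpha\av{X^2}\le a\sum_{\Delta,e,z}g_{\Delta e}(z)^2+3c\sum_{\Delta,z}h_\Delta(z)^2 .
\label{var}
\end{equation}
The spins of a triangle have a joint density in any Gibbs state, so its three chiralities are not almost surely equal. Taking $h=0$ therefore shows that $u>0$.

Consider now the stationary field with components
\[
a^{-1/2}\big(\kappa_e-\tfrac13K_\Delta\big)\quad(e\in\Delta),\qquad
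(3c)^{-1/2}\big(K_\Delta(z)-K_\Delta(z+1)\big).
\]
It is obtained from $\kappa$ by a finite-difference operator, with an $8\times3$ symbol $F(p)$. Eq.~\eqref{var} says that its structure factor is bounded by the identity:
\[
F(p)\,G(dp)\,F(p)^*\le{\bf 1}\,\frac{d^3p}{(2\pi)^3},\qquad
F^*F=\frac{2-P}a+\frac{\hat k^2P}c .
\]
Since $s=1$ only at $q=0$, the matrix $F^*F$ is invertible for $p\ne0$. Multiplying by $(F^*F)^{-1}F^*$ on the left and by its adjoint on the right gives Eq.~\eqref{IR}. At $p=0$ we get $F(0)G(\{0\})F(0)^*=0$. The kernel of $F(0)$ is spanned by $(1,1,1)$, so the entries of $G(\{0\})$ are all equal. Their common value is $m_\kappa^2$ by the definition of $G$. \hfill$\square$

\paragraph{The sum rule.}
Let $c_1,c_2,c_3$ be the scalar products $S_x\cdot S_y$ on the bonds of a triangle, and $E$ their sum. We have $|\kappa_1|^2=1-c_1^2$ and $\kappa_1\cdot\kappa_2=c_1c_2-c_3$, with their cyclic images. These give the identity
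\begin{equation}
|K_\Delta|^2-2\sum_{e\in\Delta}|\kappa_e|^2=(E+1)(E-3).
\end{equation}
The right side is convex in $E$, and $\av E=-3u$. Summing over the two triangles of a unit cell, we get
\[
6(1+u)(3u-1)\le\int\tr\big[(3P(q)-4)\,G(dp)\big].
\]
The point $p=0$ contributes $6m_\kappa^2$. The eigenvalues of $3P-4$ are $-4$, $-1-3s$ and $3s-1$. We discard the negative ones, as one does with the weighted sum rule of Ref.~\cite{KLS}, and apply Eq.~\eqref{IR} to the rest:
\begin{equation}
m_\kappa^2\ge(1+u)(3u-1)-\frac I6,\qquad
I=\int\frac{d^3p}{(2\pi)^3}\,\frac{(3s-1)_+}{(1-s)/a+(1+s)\hat k^2/c}.
\label{sumrule}
\end{equation}

\paragraph{The energy.}
Let $\psi(b)$ be the pressure per spin of Eq.~\eqref{ham} at fixed $b_z$, with normalized measure on the spheres. The mean of the first term of Eq.~\eqref{ham} is $3b(\frac12-u)$ per spin. The tangent property gives
\[
3b(\tfrac12-u)\le\psi(0)-\psi(b).
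\]
At $b=0$ the columns decouple, and
\[
\psi(0)=\ln\frac{1-e^{-2b_z}}{2b_z}\le-\ln2b_z .
\]

We bound $\psi(b)$ from below by the variational principle. Fix a 120-degree ground state and take independent spins with density $\lambda[(1+\cos\theta)/2]^{\lambda-1}$, where $\theta$ is the angle to the ground-state direction. Then $\cos\theta$ has mean $(\lambda-1)/(\lambda+1)$, and the relative entropy per spin is $\ln\lambda-1+1/\lambda$. The mean of Eq.~\eqref{ham} per spin is $(6b+4b_z)\lambda/(\lambda+1)^2$. For $\lambda=6b+4b_z\ge2$ we obtain
\[
-\psi(b)\le\ln\lambda-1+\frac1\lambda+\frac{\lambda^2}{(\lambda+1)^2}\le\ln\lambda .
\]
Under this condition, therefore,
\begin{equation}
u\ge\frac12-\frac{\ln(2+3J/J_z)}{3\beta J}.
\label{energy}
\end{equation}

\paragraph{Proof of Theorem 2.}
We may assume that the state is homogeneous. Take first $b=b_z=\beta\ge9/2$. Eq.~\eqref{energy} gives $u\ge u_0=\frac12-\frac{\ln5}{3\beta}>0.38$, so that
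\[
c/a=6+(6+3/\beta)/u<24 .
\]
We replace $c$ by $24a$ in $I$ and integrate over $k$. With a bar denoting the average over $q$,
\[
I\le\sqrt6\,a\;\overline{\left[\frac{(3s-1)_+}{\sqrt{(1-s)(7-5s)}}\right]} .
\]
For $t=3s-1\in[0,2]$ one has
\[
4s^5(7-5s)-t^2(1+s)=\frac{1-s}{243}\big[32+t(166-133t+32t^2)+76t^4+20t^5\big].
\]
This is non-negative, because the quadratic in parentheses has no real root. Using also $4s^{5/2}\le3s^2+s^4$, we find
\[
\frac{(3s-1)_+}{\sqrt{(1-s)(7-5s)}}\le\frac{2s^{5/2}}{\sqrt{1-s^2}}
\le2\Big[\frac1{\sqrt{1-s^2}}-\Big(1+\frac{s^2}4\Big)\sqrt{1-s^2}\Big].
\]
The Taylor coefficients of $1-(1+s^2/4)\sqrt{1-s^2}$ in powers of $s^2$ are non-negative and sum to one. The first three are $\frac14,\frac14,\frac3{32}$. The last bracket is therefore at most
\begin{equation}
\frac1{\sqrt{1-s^2}}-1+\frac{s^2}4+\frac{s^4}4+\frac{3s^6}{32}+\frac{13s^8}{32}.
\label{majorant}
\end{equation}

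The moments of $s$ are
\[
\overline{s^{2n}}=9^{-n}\sum_{i+j+l=n}\Big(\frac{n!}{i!\,j!\,l!}\Big)^2
=\frac39,\ \frac{15}{81},\ \frac{93}{729},\ \frac{639}{6561}\qquad(n=1,2,3,4).
\]
Moreover, $4^{-n}\binom{2n}n\overline{s^{2n}}$ is the probability that a simple random walk on $\mathbb Z^3$ is at the origin after $2n$ steps. Summing over $n$ shows that the average of $(1-s^2)^{-1/2}$ is Watson's integral $1.516386\dots$ \cite{Watson}. The average of Eq.~\eqref{majorant} is thus less than $0.6976$, and $I\le3.42\,a$. Eq.~\eqref{sumrule} becomes
\[
m_\kappa^2\ge(1+u)(3u-1)-2.28\,u/\beta .
\]
The right side increases with $u$ for $u\ge u_0$. With $\delta=\frac13\ln5=0.53647\dots$, its value at $u_0$ is
\[
\frac34-\frac{5\delta+1.14}\beta+\frac{3\delta^2+2.28\,\delta}{\beta^2}\ \ge\ \frac34-\frac{3.83}\beta+\frac{2.08}{\beta^2}.
\]
The last expression is positive at $\beta=9/2$ and increases beyond it. This proves Eq.~\eqref{main}.

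For general couplings we may assume $b\ge1$, since otherwise Eq.~\eqref{general} is empty for $C_0\ge2$. Put $\varrho=\max(1,J/J_z)$. Then $a\le2/b$ and $c\le48\varrho^2/b$. Since $1-s\ge{\rm const}\,|q|^2$,
\[
I\le\frac4b\int\frac{d^3p}{(2\pi)^3}\,\frac1{1-s+\hat k^2/(24\varrho^2)}\le{\rm const}\,\frac{\ln2\varrho}b .
\]
Eq.~\eqref{general} follows from Eqs.~\eqref{sumrule} and \eqref{energy}, together with $(1+u)(3u-1)\ge\frac34-5(\frac12-u)$. \hfill$\square$

\paragraph{The transition point.}
Theorem 2 applies in particular to the translation-ergodic Gibbs states. In these, $\bar\kappa_R$ converges to a fixed vector of length $m_\kappa>0$, so that rotation symmetry is spontaneously broken.

At high temperature we use the theorem of Bauerschmidt and Bodineau \cite{BB}. For $N$-component unit spins, it gives a logarithmic Sobolev inequality, uniform in the volume, whenever the spectrum of the matrix $\beta J_{ij}$ has width less than $N$. For $J=J_z=1$ the width is at most $13\beta$. If $\beta<3/13$, the resulting Poincar\'e inequality gives $\av{|\bar\kappa_R|^2}=O(R^{-3})$ on every torus, and the limit states have $m_\kappa=0$.

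Let $\beta_\kappa$ be the smallest value above which all periodic Gibbs states have $m_\kappa>0$. Our final bounds are
\begin{equation}
3/13\le\beta_\kappa\le9/2 .
\label{bracket}
\end{equation}
The Monte Carlo values are $1.0443$ \cite{BBLJ} and $1.04464$ \cite{NUK}. They are far more precise, but they rely on extrapolation from finite lattices. The upper bound in Eq.~\eqref{bracket} exceeds them by a factor of about $4.3$, and it holds in infinite volume with no scaling hypothesis.

\section{Conclusion}

We collect what is now proved for the nearest-neighbor model.

\noindent
i) For equal couplings there is a symmetry-breaking transition, located in the interval of Eq.~\eqref{bracket}. The chirality reaches its ground-state value as $T\to0$, with a deficit at most linear in $T$.

\noindent
ii) The ordered phase exists for every $J_z>0$. For weakly coupled layers it extends at least up to a temperature of order $J/\ln(J/J_z)$.

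\noindent
iii) At every temperature the right side of Eq.~\eqref{IR} is at most ${\rm const}/|p|^2$. Integrating against the Fej\'er kernel of a box gives, in every homogeneous state,
\[
R^3\big(\av{|\bar\kappa_R|^2}-m_\kappa^2\big)\le{\rm const}\,R^2 ,
\]
with a constant which is uniform on compact intervals of positive temperature. If the transition is continuous and this chiral susceptibility grows as $R^{\gamma_\kappa/\nu}$ at the critical point, then $\gamma_\kappa/\nu\le2$.

For the spins, the corresponding inequality is not new. The argument of Ref.~\cite{FSS}, applied to the vertical bonds alone, bounds their structure factor by $3/(b_z\hat k^2)$. With the usual scaling assumptions this gives $\gamma/\nu\le2$, which leaves only the lower end of the range $2.011\pm.014$ of Ref.~\cite{BBLJ}.

Several questions are left open. We obtain no new values for the exponents, and we do not decide between a continuous and a weakly first-order transition. Nor do we prove that the sublattice magnetization is non-zero. Lemma 1 reduces an infrared bound for the spins to a bound on the response to a field which is uniform within each layer. Such a field, unlike the chirality sources of Lemma 2, is not generated by rotating the sublattices.

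We have thus established the ordered phase of this canted magnet, with an explicit bound on its transition temperature. The largest correction in Eq.~\eqref{main} comes from the energy estimate, Eq.~\eqref{energy}, which is the natural place to look for a sharper bound.

\begin{thebibliography}{99}
\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Commun. Math. Phys. {\bf 50} (1976) 79.
\bibitem{BBLJ} T. Bhattacharya, A. Billoire, R. Lacaze and Th. Jolic{\oe}ur, \emph{Critical behavior of the antiferromagnetic Heisenberg model on a stacked triangular lattice}, cond-mat/9302019.
\bibitem{ADJ} P. Azaria, B. Delamotte and Th. Jolic{\oe}ur, Phys. Rev. Lett. {\bf 64} (1990) 3175.
\bibitem{KKS} M. V. Kompaniets, A. Kudlis and A. I. Sokolov, Nucl. Phys. B {\bf 950} (2020) 114874.
\bibitem{SDW} C. A. S\'anchez-Villalobos, B. Delamotte and N. Wschebor, Phys. Rev. E {\bf 111} (2025) 034104.
\bibitem{SC} C. A. S\'anchez-Villalobos and A. Codello, arXiv:2612.37802.
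\bibitem{RRSR} M. Reehorst, S. Rychkov, B. Sirois and B. C. van Rees, SciPost Phys. {\bf 18} (2025) 060.
\bibitem{PRV} A. Pelissetto, P. Rossi and E. Vicari, Phys. Rev. B {\bf 63} (2001) 140414.
\bibitem{Ribeca} P. Ribeca, arXiv:2610.39307.
\bibitem{ND} V. T. Ngo and H. T. Diep, Phys. Rev. E {\bf 78} (2008) 031119.
\bibitem{NUK} Y. Nagano, K. Uematsu and H. Kawamura, Phys. Rev. B {\bf 100} (2019) 224430.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. {\bf 62} (1978) 1; J. Stat. Phys. {\bf 22} (1980) 297.
\bibitem{Biskup} M. Biskup, \emph{Reflection positivity and phase transitions in lattice spin models}, math-ph/0610025.
\bibitem{ZP} Y. Zhang and N. Paul, arXiv:2612.29534.
\bibitem{KM} H. Kawamura and S. Miyashita, J. Phys. Soc. Jpn. {\bf 53} (1984) 4138.
\bibitem{Simon} B. Simon, \emph{The Statistical Mechanics of Lattice Gases}, Vol. I (Princeton University Press, 1993).
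\bibitem{AS} M. Aizenman and B. Simon, Commun. Math. Phys. {\bf 77} (1980) 137.
\bibitem{KLS} T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. {\bf 53} (1988) 1019.
\bibitem{Watson} G. N. Watson, Quart. J. Math. {\bf 10} (1939) 266.
\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. {\bf 276} (2019) 2582.
\end{thebibliography}

\end{document}
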